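\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\trig{\mathcal T}
\newcommand\area{\operatorname{area}}
\newcommand\supp{\operatorname{supp}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\title{Few geodesics occur in geometric triangulations\\ of hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analogue of the Birman--Series theorem for geometric triangulations of a finite volume hyperbolic 3-manifold. Of the roughly $e^{2T}$ closed geodesics of length at most $T$, at most $e^{(1+o(1))T}$ carry a geometric spun triangulation. The same bound holds for the edges of all geometric ideal triangulations, and of all finite triangulations with a bounded number of vertices. The exponent $1$ is attained by a cusped manifold. For a closed manifold without totally geodesic surfaces, the exponent is less than $1$, and the edges of all geometric spun triangulations together are nowhere dense. The proofs rest on a local obstruction: edges can overlap cyclically from many directions only near a vertex.
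\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The usual way to verify that a closed 3-manifold $M$ is hyperbolic is to exhibit positively oriented ideal tetrahedra that spin about a closed geodesic $\gamma$ and fill $M\setminus\gamma$, see \cite{hikmot}. This requires finding a suitable $\gamma$. Goerner \cite{goerner} developed a verification method for finite triangulations largely because this search is difficult. He reports that spinning about long geodesics often fails, and that no suitable geodesic is known in the manifold $\mathrm{Vol3}=\texttt{m007(3,1)}$.

Little has been proven about these failures. Choi \cite{choi} found an obstruction in the derivative of the peripheral holonomy. Futer, Purcell and Schleimer \cite{fps} recently used it to give the first pairs $(M,\gamma)$ without a geometric spun triangulation, namely Vol3 with a shortest or second-shortest geodesic. They conjecture that every geodesic in Vol3 fails. In contrast, Ge \cite{ge} showed that every cusped manifold has a geometric ideal triangulation, and some cusped manifolds have infinitely many \cite{daddduan,fhh}.

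This paper bounds the set of geodesics that can occur in \emph{any} geometric triangulation of a given manifold, with no restriction on the number of tetrahedra. On a surface, the edges of a triangulation are simple, and Birman and Series \cite{birmanseries} showed that simple geodesics are very sparse. In dimension three, two geodesics in general position do not meet, so a different mechanism is needed.

We use the term geodesic triangulation for finite, ideal and spun triangulations by non-flat geodesic tetrahedra, and for mixtures of these (see Section~\ref{sec:trig}). All manifolds are complete and orientable. Without the condition of occurring in a triangulation, each of the sets below would have $e^{(2+o(1))T}$ elements.

\begin{theorem}\label{thm:main}
Let $M$ be a finite volume hyperbolic 3-manifold and $k\geq0$. Consider all geodesic triangulations of $M$ with at most $k$ finite vertices. As $T\to\infty$, each of the following sets has at most $e^{(1+o(1))T}$ elements:
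\begin{enumerate}
\item the closed geodesics of length at most $T$ that are a component of the incompleteness locus of one of these triangulations,
\item for closed $M$, the free homotopy classes of those edges that are loops of length at most $T$,
\item for cusped $M$, the edges from a cusp to a cusp that have length at most $T$ when their two ends are truncated at fixed cusp neighborhoods.
\end{enumerate}
There is a manifold for which the third set, with $k=0$, has at least $ce^T$ elements for some $c>0$ and all large $T$.
\end{theorem}

The exponent $1$ can only be reached in the presence of a cusp or a totally geodesic surface:

\begin{theorem}\label{thm:closed}
Let $M$ be a closed hyperbolic 3-manifold containing no closed immersed totally geodesic surface. Then the first two sets in Theorem~\ref{thm:main} have $O(e^{\beta T})$ elements for some $\beta=\beta(M,k)<1$. The closure of the union of all edges of all geometric spun triangulations of $M$ has Hausdorff dimension less than $3$. In particular, it is nowhere dense and has volume zero.
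\end{theorem}

This applies to Vol3. Indeed, Vol3 is arithmetic, with quaternion algebra over $\mathbb Q(\sqrt{-3})$ ramified at the primes above $2$ and $3$ \cite{jonesreid}, and so has no totally geodesic surface \cite[Section~9.5]{maclachlanreid}. We do not settle the conjecture of \cite{fps}, see Section~\ref{sec:discussion}.

The geometric input is a statement about Euclidean triangulations. Edges form a depth cycle if, seen from some direction, each passes behind the next. We show in Section~\ref{sec:depth} that a thin region far from all vertices contains a depth cycle for only a small set of directions. Section~\ref{sec:three} gives three nearly parallel lines forming a depth cycle for a fixed open set of directions, however close the lines are. In Section~\ref{sec:measures}, we find such lines in the support of any flow-invariant measure of entropy greater than $1$. Sections~\ref{sec:counting} and~\ref{sec:closed} deduce the upper bounds, and Section~\ref{sec:examples} contains the example attaining them.

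Depth cycles are well studied in computational geometry, see for example \cite{aronovsharir,deberg}. Edelsbrunner \cite{edelsbrunner} showed that Delaunay triangulations have none, but our triangulations need not be Delaunay. The disk argument in Section~\ref{sec:depth} follows the diagrammatic proof of Adian's theorem on cycle-free presentations \cite{remmers} and is a combinatorial relative of Novikov's theorem on closed transversals. The example uses the drilled ananas of Futer, Hamilton and Hoffman \cite{fhh}.

\section{Geodesic triangulations}\label{sec:trig}

Let $M=\Gamma\backslash\HH^3$ have finite volume.

\begin{definition}
A geodesic triangulation $\trig$ of $M$ consists of a possibly empty geodesic link $L$, the incompleteness locus, and a face-to-face decomposition of $M\setminus L$ into finitely many non-flat geodesic tetrahedra. Each vertex is finite, lies at a cusp, or is spun about a component of $L$. We denote the lift to $\HH^3\setminus\tilde L$ by $\tilde\trig$.
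\end{definition}

Here spinning has its usual meaning. Each component of $\tilde L$ can be placed as the line from $0$ to $\infty$ in upper half space such that the tetrahedra with vertex $\infty$ project to a triangulation of $\C\setminus\{0\}$. This triangulation is invariant under the stabilizer of the line and has finitely many orbits of triangles. A geometric spun triangulation of a closed manifold is a geodesic triangulation without finite vertices.

Fix $k$. From now on, all geodesic triangulations have at most $k$ finite vertices. Fix a point $x_0\in\HH^3$ and a radius $R$ such that the ball of radius $R-1$ about $x_0$ maps onto a set containing the complement of the open cusp neighborhoods. Let $K$ be the closed ball of radius $R$ about $x_0$. We put
\[
N(T)=\#\{g\in\Gamma : d(x_0,gx_0)\leq T \text{ and some edge of some } \tilde\trig \text{ meets both } K \text{ and } gK\}
\]
and $\alpha=\limsup_{T\to\infty}T^{-1}\log N(T)$. Our goal is to show that $\alpha\leq1$.

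In the Klein model, $\tilde\trig$ consists of Euclidean tetrahedra. We will only look at the following kind of piece of it.

\begin{definition}
Let $W\subset\R^3$ be open and convex. A vertex-free triangulation of $W$ is a finite set of non-flat tetrahedra covering $W$ such that no vertex is in $W$ and, within $W$, the tetrahedra have disjoint interiors and meet face-to-face.
\end{definition}

Tetrahedra accumulate at $\tilde L$, but this is easily repaired:

\begin{lemma}\label{lem:local}
Let $W\subset\HH^3$ be open and convex with compact closure containing no vertex of $\tilde\trig$. Any finitely many edges of $\tilde\trig$ meeting $W$ are edges of a vertex-free triangulation of $W$.
\end{lemma}

\begin{proof}
Only finitely many components of $\tilde L$ meet $\overline W$. Place one of them as above. Pick a simple edge-loop about $0$ in the triangulation of $\C\setminus\{0\}$, and triangulate the polygon $P$ it bounds by finitely many triangles without subdividing $\partial P$. Shrink $P$ with its triangulation by a large power of a generator of the stabilizer.

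Consider the ideal tetrahedra with vertex $\infty$ over the old triangles in $P$ and over the new ones. Once $P$ is small, all their bottom faces lie below $\overline W$. So the old tetrahedra together with the axis fill the same part of $W$ as the new ones, and we can exchange them. For small polygons, the parts belonging to different components of $\tilde L$ are disjoint from each other and from the given edges. After all exchanges, only finitely many tetrahedra meet $W$.
\end{proof}

\section{Depth cycles}\label{sec:depth}

Fix a vertex-free triangulation of $W$. Let $B\subset W$ be a bounded open convex set at distance at least $r>0$ from $\R^3\setminus W$.

\begin{definition}
Let $d\in S^2$. Given segments $e$ and $f$, we write $e<f$ if there are $x\in e\cap B$ and $y\in f\cap B$ such that $y-x$ is a positive multiple of $d$. A depth cycle in $B$ for the direction $d$ is a sequence $e_0<e_1<\dots<e_m=e_0$ with $m\geq1$.
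\end{definition}

\begin{lemma}\label{lem:source}
Assume that $d$ is not parallel to any face and that some edges form a depth cycle in $B$ for $d$. Then there is a tetrahedron $\Delta$ with a vertex $v$ such that all three edges of $\Delta$ at $v$ meet $B$, and one of the directions $\pm d$ points from $v$ into the interior of $\Delta$.
\end{lemma}

\begin{proof}
Let $X$ be the complex dual to the decomposition of $B$. It has a vertex, an edge and a 2-cell for each tetrahedron, face and edge meeting $B$, respectively. All of these meet $B$ in convex sets and $B$ contains no vertex. So $X$ is homotopy equivalent to $B$ and thus simply connected.

Orient each edge of $X$ by the sense in which $d$ crosses the corresponding face. Around an edge $e$ of the triangulation, there is one tetrahedron $e^+$ entered from $e$ in direction $d$ and one tetrahedron $e^-$ entered in direction $-d$. They are distinct because dihedral angles are less than $\pi$. The boundary of the 2-cell dual to $e$ is an embedded loop consisting of two directed paths from $e^-$ to $e^+$. If $e<f$, a small generic translate of the segment from $x+\varepsilon d$ to $y-\varepsilon d$ gives a directed path from $e^+$ to $f^-$. Hence $X$ contains a non-empty directed closed path.

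Among all van Kampen diagrams for all such paths, pick a diagram $D$ with the fewest 2-cells. A directed path cannot traverse an edge of $D$ in both directions. So $D$ is a union of disks joined at vertices, each with directed boundary. By minimality, $D$ is a single disk and has no cancelling pair of 2-cells.

Call a corner of a 2-cell of $D$ straight if one of its two edges points towards the vertex and the other points away. An $n$-gon has $n-2$ straight corners. Let $D$ have $V_i$ interior vertices, $V_b$ boundary vertices, $E$ edges and $F$ 2-cells. By Euler's formula, the number of straight corners is
\[
(2E-V_b)-2F=2V_i+V_b-2.
\]
Each boundary vertex has at least one straight corner because $\partial D$ is directed. Each interior vertex has an even number. Thus some interior vertex has none, that is, its edges all point inwards or all point outwards.

Let $\Delta$ be the tetrahedron corresponding to this vertex. Going around the vertex gives a cyclic sequence of faces of $\Delta$ in which consecutive faces share an edge meeting $B$. The sequence does not backtrack since $D$ has no cancelling pair, so it contains a cycle of at least three distinct faces. The inner products of $d$ with the outward normals of these faces all have the same sign. This cannot hold for all four faces of $\Delta$. So the cycle consists of the three faces at a vertex $v$, and $v$ has the required properties.
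\end{proof}

\begin{theorem}\label{thm:depth}
The directions for which some edges form a depth cycle in $B$ lie in a subset of $S^2$ of area at most $8\area(\partial B)/r^2$.
\end{theorem}

\begin{proof}
Directions parallel to a face have area zero. For any other such direction $d$, take $\Delta$ and $v$ from Lemma~\ref{lem:source}. Pick a point of $B$ on each of the three edges at $v$. These points span a triangle in $B\cap\Delta$, and the ray from $v$ in direction $\pm d$ hits this triangle. Before doing so, it crosses $\partial B$ at an interior point of $\Delta$.

Hence $\pm d$ lies in the radial projection from $v$ of $\partial B\cap\operatorname{int}\Delta$. Since $v\notin W$, this projection has area at most $\area(\partial B\cap\operatorname{int}\Delta)/r^2$. Now sum over the two signs, the four vertices of $\Delta$, and all $\Delta$.
\end{proof}

Note that the bound depends on neither the number nor the shapes of the tetrahedra.

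\section{Three lines in a thin cylinder}\label{sec:three}

Write points of $\R^3=\C\times\R$ as $(w,z)$ and let $\sigma(w)=\im w/\re w$. Define the sectors
\[
S(p,q)=\{w\in\C:\re w>0,\ p\leq\sigma(w)\leq q\}.
\]

\begin{definition}\label{def:twisted}
Fix $\rho_1,\rho_2>0$. We call $(a,b,a',b')\in\C^4$ twisted if
\[
a\in S(1,2),\qquad b\in S(-2,-1),\qquad a'\in-S(-4,-3),\qquad b'\in-S(3,4),
\]
\[
\rho_1\leq|a|,|b|\leq1\qquad\text{and}\qquad\rho_2\leq|a'|,|b'|\leq\rho_1/2.
\]
\end{definition}

\begin{lemma}\label{lem:three}
There are $s\in(0,1)$, $\varepsilon>0$ and a non-empty open set $O\subset S^2$, depending only on $\rho_1$ and $\rho_2$, with the following property. Let $0<\delta<1/2$ and let $(a,b,a',b')$ be twisted. Let $e_0,e_1,e_2$ be segments whose endpoints are within $\varepsilon\delta$ of
\begin{equation}\label{eq:ends}
(0,-1),\ (0,1);\qquad(2\delta b,-1),\ (2\delta a',1);\qquad(2\delta b',-1),\ (2\delta a,1),
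\end{equation}
respectively. Then, for every $d\in O$, they form a depth cycle in the cylinder
\[
B_\delta=\{(w,z):|w|<4\delta,\ |z|<s\}.
\]
\end{lemma}

\begin{proof}
Apply the linear map $(w,z)\mapsto(w/2\delta,z)$. First assume that the endpoints are exactly as in \eqref{eq:ends} and that $d=(i,0)$.

If $\re u>0>\re v$, the segment between $u$ and $v$ crosses the imaginary axis at a point whose imaginary part has the sign of $\sigma(u)-\sigma(v)$. We apply this to the difference of the $w$-coordinates of two of our segments as $z$ runs from $-1$ to $1$.
\begin{itemize}
\item For $e_1-e_0$, it runs from $b$ to $a'$. Since $\sigma(b)>\sigma(a')$, we have $e_0<e_1$.
\item For $e_2-e_1$, it runs from $b'-b$ to $a-a'$. We have $\im a\geq|a|/\sqrt2>|a'|$ and $-\im b\geq|b|/\sqrt2>|b'|$. So $\sigma(a-a')>0>\sigma(b'-b)$ and $e_1<e_2$.
\item For $e_2-e_0$, it runs from $b'$ to $a$. Since $\sigma(a)<\sigma(b')$, we have $e_2<e_0$.
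\end{itemize}
In each case, the projections along $d$ cross transversally and the two points over the crossing are distinct, with $|w|\leq1$ and $|z|<1$. Twisted quadruples form a compact set. So there are $s<1$ and $\varepsilon>0$ such that the cycle persists within $\{|w|<2,\ |z|<s\}$ when the endpoints and the direction vector are moved by at most $\varepsilon$.

Our linear map turns errors of size $\varepsilon\delta$ into errors of size at most $\varepsilon$. It turns a direction $(u,t)$ into a positive multiple of $(u,2\delta t)$, which is at least as close to $(i,0)$. So we can take $O$ to be the $\varepsilon$-neighborhood of $(i,0)$ in $S^2$.
\end{proof}

The point is that $\area(\partial B_\delta)\to0$ as $\delta\to0$ while $O$ stays fixed.

\section{Measures on limits of edges}\label{sec:measures}

Let $Y=\Gamma\backslash\mathrm{PSL}_2(\C)$ be the frame bundle of $M$. The line of a frame $\Gamma g$ is the geodesic from $g(0)$ to $g(\infty)$, defined up to $\Gamma$. The matrices
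\[
\phi_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
n^-(w)=\begin{pmatrix}1&w\\0&1\end{pmatrix},\qquad
n^+(w)=\begin{pmatrix}1&0\\\bar w&1\end{pmatrix}
\]
act on $Y$ from the right. The first is the frame flow. The second moves only the backward endpoint of the line, and the third only the forward endpoint. Conjugation by $\phi_t$ multiplies $w$ by $e^{\pm t}$. Invariance, ergodicity and the entropy $h(\mu)$ refer to the frame flow.

\begin{definition}
A geodesic in $\HH^3$ is a limit line of a sequence $(\trig_j)$ of geodesic triangulations if its endpoints are the limits, in the closed ball, of the endpoints of edges $e_j$ of $\tilde\trig_j$. An edge measure is an invariant probability measure $\mu$ on $Y$ such that the lines of all frames in $\supp\mu$ are limit lines of one and the same sequence.
\end{definition}

The limit lines of a given sequence form a closed $\Gamma$-invariant set. They remain limit lines when passing to a subsequence.

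\begin{definition}
The $\pm$-slices of $F\subset Y$ are the sets $\{w\in\C:x\,n^\pm(w)\in F\}$ for $x\in Y$. A Lipschitz graph is the graph of a Lipschitz function over some line in $\C$. A Borel set $F$ is thin if, for one of the two signs, each of its slices is covered by countably many Lipschitz graphs.
\end{definition}

The next lemma is a uniform version of a classical fact about tangent cones of planar sets, compare \cite[Chapter~IX]{saks}. Given a sign, one of the four sectors $S$ in Definition~\ref{def:twisted} and a compact set $E\subset Y$, define the compact set
\[
P(E,r_1,r_2)=\{x\in Y:x\,n^\pm(w)\in E\text{ for some }w\in S\text{ with }r_1\leq|w|\leq r_2\}.
\]

\begin{lemma}\label{lem:sector}
Let $\mu$ be an invariant probability measure for which all thin sets have measure zero. Given $\rho,\eta>0$, there are $\rho',\eta'>0$ such that
\[
\mu\big(P(E,\delta\rho',\delta\rho)\big)>1-\eta
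\]
for all $\delta>0$ and all compact $E$ with $\mu(E)>1-\eta'$.
\end{lemma}

\begin{proof}
By invariance, it is enough to treat $\delta=1$. Let $F$ be compact and $F'=F\setminus\bigcup_mP(F,1/m,\rho)$. If two points of a slice of $F'$ are at most $\rho$ apart, their difference is not in $S\cup-S$. So each part of the slice of diameter at most $\rho$ lies on a Lipschitz graph over the line perpendicular to the axis of $S$. Thus $F'$ is thin, and
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\mu\big(P(F,1/m,\rho)\big)\geq\mu(F).
\end{equation}
If the lemma fails, there are compact sets $E_m$ with $\mu(E_m)>1-2^{-m}$ and $\mu(P(E_m,1/m,\rho))\leq1-\eta$. For large $m_0$, the set $F=\bigcap_{m\geq m_0}E_m$ has measure greater than $1-\eta$. Since $P(F,1/m,\rho)\subset P(E_m,1/m,\rho)$ for $m\geq m_0$, this contradicts \eqref{eq:limit}.
\end{proof}

\begin{theorem}\label{thm:thin}
Every edge measure $\mu$ gives positive measure to some thin set.
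\end{theorem}

\begin{proof}
Assume that all thin sets have measure zero.

{\bf Claim:} There are $\rho_1,\rho_2>0$ such that, for every $\delta>0$, each frame $x$ in a set of measure greater than $1/2$ admits a twisted quadruple with
\begin{equation}\label{eq:frames}
x,\qquad x\,n^-(\delta b)\,n^+(\delta a'),\qquad x\,n^+(\delta a)\,n^-(\delta b')\quad\in\ \supp\mu.
\end{equation}
Apply Lemma~\ref{lem:sector} to both signs and all four sectors, first with $(\rho,\eta)=(1,1/4)$ to obtain constants $(\rho_1,\eta_1)$, and then with $(\rho,\eta)=(\rho_1/2,\eta_1)$ to obtain $(\rho_2,\eta_2)$. Pick a compact $E_0\subset\supp\mu$ with $\mu(E_0)>1-\eta_2$. Let $a,b,a',b'$ range over the sets in Definition~\ref{def:twisted}.

The frames $y$ with $y\,n^+(\delta a')\in E_0$ for some $a'$ form a compact set $E_1$ of measure greater than $1-\eta_1$. So the frames $x$ with $x\,n^-(\delta b)\in E_1$ for some $b$ have measure greater than $3/4$. This takes care of the second frame in \eqref{eq:frames}. The third is treated in the same way. Intersecting the two resulting sets with $\supp\mu$ proves the claim.

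Take $s$, $\varepsilon$ and $O$ from Lemma~\ref{lem:three}. Let $(\trig_j)$ be the sequence belonging to $\mu$. Pass to a subsequence such that each of the at most $k$ finite vertices converges in $M$ or leaves every compact set. Let $V\subset\HH^3$ be the preimage of the limit points. It is discrete.

Given a frame $x=\Gamma g$, we view $\HH^3$ by applying $g^{-1}$ and then passing to the Klein model via the boundary map
\[
w\mapsto\frac{(2w,\ |w|^2-1)}{|w|^2+1}.
\]
In these coordinates, the line of $x$ is the $z$-axis. Let $I=\{0\}\times[-s,s]$.

{\bf Claim:} There is $r>0$ such that, for all $x$ in a set of measure greater than $1/2$, the segment $I$ has Euclidean distance more than $4r$ from $V$ and from the unit sphere.

The set of frames whose line meets $V$ has countable slices, so it is thin and has measure zero. For all other frames, the distance in question is positive. This proves the claim.

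The lines of the three frames in \eqref{eq:frames} have, after applying $g^{-1}$, the endpoints
\[
0,\ \infty;\qquad\delta b,\ \ \frac1{\delta\overline{a'}}+\delta b;\qquad\frac{\delta b'}{1+\delta^2\bar ab'},\ \ \frac1{\delta\bar a}.
\]
In the Klein model, these agree with \eqref{eq:ends} up to a uniform error $O(\delta^2)$. Fix $\delta$ so small that this error is less than $\varepsilon\delta/2$, that $4\delta<r$, and that
\begin{equation}\label{eq:contra}
8\area(\partial B_\delta)/r^2<\area(O).
\end{equation}
Pick a frame $x$ to which both claims apply, and let $W$ be the open Euclidean $3r$-neighborhood of $I$.

For large $j$, there is no vertex of $\tilde\trig_j$ in $\overline W$. Our three lines are limit lines, so $\tilde\trig_j$ also has edges $e_0,e_1,e_2$ with endpoints within $\varepsilon\delta$ of \eqref{eq:ends}. By Lemma~\ref{lem:local}, they are edges of a vertex-free triangulation of $W$. By Lemma~\ref{lem:three}, they form a depth cycle in $B_\delta$ for every direction in $O$. Together with \eqref{eq:contra}, this contradicts Theorem~\ref{thm:depth}.
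\end{proof}

We now use the relation between entropy and dimension due to Ledrappier and Young \cite{ly}. For homogeneous spaces that need not be compact, see \cite[Sections~6 and~7]{el}. In our setting it says: \emph{if $\mu$ is an ergodic invariant probability measure on $Y$, then, for either sign, its conditional measures along the orbits $\{x\,n^\pm(w):w\in\C\}$ have local dimension $h(\mu)$ almost everywhere.}

\begin{corollary}\label{cor:entropy}
An ergodic edge measure $\mu$ has $h(\mu)\leq1$. If $h(\mu)=1$, some slice of $\supp\mu$ meets a Lipschitz graph in a set of Hausdorff dimension $1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:thin}, there is a thin set $F\subset\supp\mu$ of positive measure. So some conditional measure of local dimension $h(\mu)$ gives positive mass to a slice of $F$, and hence to the intersection of this slice with a single Lipschitz graph. By the mass distribution principle, this intersection has dimension at least $h(\mu)$. A Lipschitz graph has dimension $1$.
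\end{proof}

\section{Counting edges}\label{sec:counting}

The elements counted by $N(T)$ may all come from different triangulations, whereas an edge measure involves a single sequence. Ergodicity bridges this gap.

To handle cusps, we use the theorem of Einsiedler, Kadyrov and Pohl \cite{ekp}. In our setting it says: \emph{if invariant probability measures $\mu_j$ on $Y$ converge weak-$*$ to a measure $\nu$ of mass $m\in[0,1]$, then}
\begin{equation}\label{eq:ekp}
\limsup_{j\to\infty}h(\mu_j)\leq m\,h(\nu/m)+(1-m),
\end{equation}
where the first term is omitted if $m=0$. For closed $M$, we have $m=1$ and this is the usual upper semicontinuity of entropy.

\begin{lemma}\label{lem:measures}
If $\alpha>0$, there are invariant probability measures $\mu_j$ with $\liminf h(\mu_j)\geq\alpha$ and a weak-$*$ limit $\nu$ such that almost every ergodic component of $\nu$ is an edge measure.
\end{lemma}

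\begin{proof}
We use a standard Schottky construction. Pick $T_j\to\infty$ and sets $G_j$ of $e^{(\alpha+o(1))T_j}$ elements counted by $N(T_j)$, all with $d(x_0,gx_0)\geq T_j-1$. Let $u(g)$ be the direction at $x_0$ towards $gx_0$. Keeping a fixed fraction of each $G_j$ and passing to a subsequence, we may assume that $u(g)$ and $u(g^{-1})$ are within angle $1/2$ of fixed directions $u_+$ and $u_-$ for all $g\in G_j$.

Pairs of fixed points of loxodromic elements of $\Gamma$ are dense in $S^2\times S^2$. So there is $f\in\Gamma$, with $d(x_0,fx_0)$ as large as we like, such that the angles $\angle(u(f),u_-)$ and $\angle(u(f^{-1}),u_+)$ exceed $1$. Each sequence $(g_i)_{i\in\Z}$ in $G_j$ gives a broken geodesic through
\[
\dots,\ x_0,\ g_1x_0,\ g_1fx_0,\ g_1fg_2x_0,\ \dots
\]
with long segments and angles at least $1/2$. It therefore follows a geodesic within a distance $C$ independent of $j$. The frames along all these geodesics form a compact invariant set $\Lambda_j\subset Y$.

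Keeping a fixed fraction of $G_j$ once more, we make the distances between the points $gx_0$, $g\in G_j$, exceed a constant much larger than $C$. Consider two sequences whose terms of positive index first differ at index $i$. Their geodesics start within $C$ of $x_0$ and are more than $1$ apart in $\HH^3$ at some time before $i(T_j+O(1))$. So $\Lambda_j$ has topological entropy at least $\log|G_j|/(T_j+O(1))$. The variational principle gives invariant probability measures $\mu_j$ on $\Lambda_j$ with $h(\mu_j)\geq\alpha-o(1)$. Pass to a subsequence with a weak-$*$ limit $\nu$.

{\bf Claim:} The line of each $x\in\supp\nu$ is a limit line of some sequence of triangulations.

Let $Y_j$ be the open set of frames whose geodesic, during the times $[-\sqrt{T_j},\sqrt{T_j}]$, stays at distance less than $C+R+1$ from a single edge of some $\tilde\trig$. For $g\in G_j$, the segment from $x_0$ to $gx_0$ lies within $R$ of an edge by convexity. So every orbit in $\Lambda_j$ spends all but a fraction $O(T_j^{-1/2})$ of its time in $Y_j$, and $\mu_j(Y_j)\to1$. Thus each neighborhood of $x$ meets $Y_j$ for all large $j$. Take $x_j\in Y_j$ converging to $x$. The endpoints of suitable lifts of the corresponding edges converge to those of the line of $x$. This proves the claim.

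Almost every ergodic component $\mu$ of $\nu$ is supported in $\supp\nu$. Pick a frame whose orbit is dense in $\supp\mu$, and take the sequence the claim provides for it. The limit lines of this sequence form a closed $\Gamma$-invariant set, so they include the lines of all frames in $\supp\mu$.
\end{proof}

\begin{theorem}\label{thm:alpha}
We have $\alpha\leq1$. If $M$ is closed and $\alpha=1$, there is an ergodic edge measure of entropy $1$.
\end{theorem}

\begin{proof}
We may assume $\alpha>0$ and apply Lemma~\ref{lem:measures}. The entropy of $\nu/m$ is the average of the entropies of its ergodic components, which are at most $1$ by Corollary~\ref{cor:entropy}. Both statements now follow from \eqref{eq:ekp}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
We show that each set has $O(N(T+2R))$ elements.

(1) A closed geodesic is not contained in a cusp neighborhood. So a component of an incompleteness locus has a lift through a point $y$ within $R-1$ of $x_0$. Let $g$ generate the stabilizer of this lift. Some edge is asymptotic to the lift. After translating by a power of $g$, this edge passes within $1$ of both $y$ and $gy$. So $g$ is counted by $N(T+2R)$, and $g$ determines the closed geodesic.

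(2) Lift the edge to a segment from a point $y\in K$ to $gy$. Then $g$ is counted by $N(T+2R)$ and determines the free homotopy class.

(3) Lift the truncated edge to a segment from $K$ to $gK$. Again $g$ is counted by $N(T+2R)$. A bounded number of the horoballs meet $K$ or $gK$, so each $g$ arises from a bounded number of edges.
\end{proof}

\section{Closed manifolds}\label{sec:closed}

We need the following case of Ratner's theorem \cite{ratner,shah}: \emph{if $\Gamma$ is cocompact, the closure of an orbit of a one-parameter unipotent subgroup in $Y$ is either $Y$ or a compact orbit of a conjugate of $\mathrm{PSL}_2(\R)$.} In the second case, $M$ contains a closed immersed totally geodesic surface.

\begin{lemma}\label{lem:strict}
If $M$ is closed and $\alpha=1$, then $M$ contains a closed immersed totally geodesic surface.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:alpha} and Corollary~\ref{cor:entropy}, there is an edge measure $\mu$ such that a slice of $\supp\mu$ contains a set $A$ of dimension $1$ lying on a Lipschitz graph. Let $\mathcal S$ be the family of all subsets of slices of $\supp\mu$ of the same sign. It is closed under translations and positive dilations of $\C$. Since $Y$ is compact, it is also closed under Hausdorff limits on compact sets.

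The projection of $A$ to the base line of the graph has dimension $1$, so it is not porous. That is, for each $\theta>0$ there is an interval $J$ in which it leaves no gap of length $\theta|J|$. Rescale these intervals to unit length and let $\theta\to0$. By the Arzel\`a--Ascoli theorem, $\mathcal S$ contains the graph of a Lipschitz function over a whole interval. Dilating about an interior point of differentiability shows that $\mathcal S$ contains a straight line through $0$.

So $\supp\mu$ contains an orbit of a one-parameter unipotent subgroup. If this orbit were dense, Haar measure would be an edge measure. This is ruled out by Corollary~\ref{cor:entropy}, as Haar measure has entropy $2$. Ratner's theorem now gives the surface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Lemma~\ref{lem:strict}, we have $N(T)=O(e^{\beta T})$ for some $\beta<1$. This gives the first statement.

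An edge of a geometric spun triangulation is a complete geodesic. Suppose that a lift passes through a point of $K$, and let $t>0$. The two points at distance $t$ along the lift lie in translates $g_-K$ and $g_+K$, where $g_-$ and $g_+$ are counted by $N(t+2R)$. Two lifts giving the same pair $(g_-,g_+)$ are $O(e^{-t})$ apart within $K$. So the union of all edges is covered by
\[
O\big(e^tN(t+2R)^2\big)=O\big(e^{(1+2\beta)t}\big)
\]
closed balls of radius $e^{-t}$. Its closure has dimension at most $1+2\beta<3$.
\end{proof}

\section{Examples}\label{sec:examples}

The first example completes the proof of Theorem~\ref{thm:main}.

\begin{example}[The exponent $1$ is attained]\label{ex:sharp}
Let $Q\subset\HH^3$ be the convex hull of $\Z[i]\cup\{\infty\}$. It is the region above the hemispheres circumscribed about the unit squares. Neighboring hemispheres meet at right angles. So the reflections in the faces of $Q$ and the translations by $\Z[i]$ generate a lattice $\Gamma_0$. The translates of $Q$ tile $\HH^3$, and the stabilizer of $Q$ is $\Z[i]$. Let $\Gamma<\Gamma_0$ be torsion-free, orientation-preserving and of finite index. A $\Z[i]$-invariant ideal triangulation of $Q$ with finitely many orbits extends by reflection and gives a geometric ideal triangulation of $M=\Gamma\backslash\HH^3$.

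Assume that the tetrahedra with vertex $\infty$ project to the lattice triangulation of $\C$ with edge vectors $u$, $v$ and $u+v$, where $u$ and $v$ lie in the closed first quadrant. Cutting each square pyramid in two gives such a triangulation with $(u,v)=(1,i)$.

The parallelogram spanned by $u$ and $u+v$ has the diagonal $v$, which is an edge, and the longer diagonal $2u+v$. The geodesics over the two diagonals are concentric semicircles. So the longer one passes through the interior of the vertical face above the shorter one. We can thus perform a geometric 2-3 move on the two tetrahedra over the parallelogram and on all their translates. This replaces $(u,v)$ by $(u,u+v)$. Similarly, we can replace $(u,v)$ by $(u+v,v)$.

By the Euclidean algorithm, every primitive $w\in\Z[i]$ with positive coordinates occurs as $u+v$. So the geodesic from $0$ to $w$ is an edge of a geometric ideal triangulation of $M$. Its truncated length is $2\log|w|+O(1)$. For $|w|>2$, these edges lie in the interior of $Q$ and are therefore pairwise inequivalent under $\Gamma_0$. Primitive vectors have positive density, so at least $ce^T$ of these edges have truncated length at most $T$.
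\end{example}

\begin{example}[Lipschitz graphs are not obstructed locally]\label{ex:join}
Subdivide two opposite edges of a long thin Euclidean tetrahedron by arbitrary finite sets $A$ and $A'$. The join of the two subdivisions is a triangulation with vertices only at the two ends, and every segment from $A$ to $A'$ is an edge. So a vertex-free region can contain an arbitrarily dense family of nearly parallel edges whose two endpoints vary independently along two lines.
\end{example}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} quantifies the difficulty described in \cite{goerner}. A closed geodesic picked at random among those of length at most $T$ carries a geometric spun triangulation with probability at most $e^{-(1-o(1))T}$, no matter how much the drilled manifold is retriangulated.

Our bounds are asymptotic and do not exclude any particular geodesic. So they leave open whether Vol3 has a geometric spun triangulation. We also do not know the best exponent for closed manifolds, since Example~\ref{ex:sharp} uses a cusp.

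\begin{question}
Is there a closed hyperbolic 3-manifold in which the number of closed geodesics carrying a geometric spun triangulation grows exponentially with the length?
\end{question}

Example~\ref{ex:join} suggests that a negative answer would need more than a local obstruction.

\end{document}
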